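\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of exterior scattering for energy subcritical wave equations\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\in\{3,4,5\}$ and $1+6/d<p<1+4/(d-2)$. Shen proved that every finite-energy solution of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^d$, radial or not, approaches a single free wave outside all forward light cones. We give a short proof of this theorem. We switch off the nonlinearity inside a cone and derive one energy identity for the resulting linear problem. The theorem then follows from a Strichartz estimate, applied backward in time, and weak compactness. The proof needs no radiation fields and no extension of data from a light cone.
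\end{abstract}

\section{Introduction}
This note concerns the long time behaviour of solutions to the Cauchy problem
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = -|u|^{p-1} u, & (x,t) \in \Rm^d \times \Rm; \\
 (u,u_t)|_{t=0} =(u_0,u_1), & \end{array}\right.\quad (CP1)
\]
where $d\geq 3$ and the data $u_0\in\dot H^1\cap L^{p+1}$, $u_1\in L^2$ have energy
\[
 E=\int_{\Rm^d}\left(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\right)dx.
\]
A \emph{free wave} is a solution of $\partial_t^2v-\Delta v=0$ with data in $\dot H^1\times L^2$.

\paragraph{Energy critical case} For $p=1+4/(d-2)$, finite energy implies global existence and scattering to a free wave; see Grillakis \cite{grillakis}, Shatah-Struwe \cite{ss} and Bahouri-Shatah \cite{bs}. Scattering can fail for the focusing equation. However, Duyckaerts, Kenig and Merle \cite{dkm19} showed in dimensions $3$, $4$ and $5$ that its bounded global solutions are asymptotically free outside light cones.

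\paragraph{Energy subcritical case} For $p<1+4/(d-2)$, global existence is classical \cite{gv89}. Scattering in the whole space has been obtained under further hypotheses, such as an a priori bound on the critical Sobolev norm (Dodson et al.\ \cite{dlmm}) or finiteness of a weighted energy (Yang \cite{yang}, Shen \cite{shenhd}). With finite energy alone, Shen proved scattering outside light cones, first for radial solutions \cite{shen3d,shenradial} and then without symmetry \cite{shen}.

\paragraph{Topics of this work} Our purpose is to give a simpler proof of the last result, which is Theorem 1.2 of \cite{shen}. We write $\nabla_{x,t}=(\nabla,\partial_t)$.

\begin{theorem}[Shen] \label{main}
Let $3\leq d\leq 5$ and $1+6/d<p<1+4/(d-2)$, and let $u$ be a solution to (CP1) with finite energy $E$. There is a free wave $u_L$, of energy at most $E$, such that
\[
 \lim_{t\to+\infty}\int_{|x|>t+R}|\nabla_{x,t}u(x,t)-\nabla_{x,t}u_L(x,t)|^2\,dx=0\qquad\hbox{for every } R\in\Rm.
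\]
\end{theorem}

\paragraph{The idea} Let $u^a$ have the same initial data as $u$, and as its source the nonlinearity of $u$ restricted to $|x|>t+a$. Then $u^a=u$ in that region. Because the equation is defocusing and the region only shrinks with time, the energy of $u^a$ in the \emph{whole space} stays below $E$ (Section \ref{sec:trunc}). Now solve \emph{backward} from $u^a$ at a late time. Inside a larger cone $|x|<t+b$, the backward solution feels only the source in the shell $t+a<|x|<t+b$. So the usual Strichartz estimate bounds $u$ in the shell by $E$ and the nonlinearity in the shell, and a continuity argument puts this nonlinearity in $L^1L^2$ (Section \ref{sec:shell}). The same energy identity shows that the source outside a very large cone produces a uniformly small wave. A weak limit then gives $u_L$ (Section \ref{sec:final}).

\paragraph{Relation to earlier work} The closest work is \cite{shen}, the only earlier proof known to us. We take from it the use of cone shells, the $L^{p+1}$ bound on a shell, and the H\"older inequality and continuity argument that exploit this bound. Backward propagation inside the outer cone also appears there, for an auxiliary wave. Truncating the nonlinearity at a cone and defining the free wave as a weak limit are devices used in \cite[Section 3]{dkm19}; see also \cite{dkm13,jlx} for radial solutions. Our energy identity is a form of the classical flux formula.

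The simplification consists in removing three parts of the proof in \cite{shen}.
\begin{itemize}
\item That proof restarts the evolution at a time $T\to+\infty$, with data built from the $\dot H^1$ trace of $u$ on the outer cone and a smooth cut-off. Here all forward problems start at $t=0$, and $u^a$ keeps the original data.
\item It controls the waves entering the shell by a flux estimate and a second extension from the cone. Here these waves are already contained in the final data of $u^a$, so they need no separate estimate.
\item It assembles $u_L$ through the radiation field theorem \cite{friedlander,dkm19}, including the surjectivity of the radiation map. Here we use the weak lower semicontinuity of a convex function.
\end{itemize}
No result of \cite{shen} is assumed below.

\section{Preliminary Results}
We write $\Box=\partial_t^2-\Delta$ and $z[t]=(z(\cdot,t),z_t(\cdot,t))$. The Hilbert space $\Hc=\dot H^1\times L^2(\Rm^d)$ is the completion of $C_c^\infty\times C_c^\infty$ in the norm $\|(f_0,f_1)\|^2=\int(|\nabla f_0|^2+|f_1|^2)\,dx$. The free evolution $\mathbf S(t)$ is a unitary group on $\Hc$. We abbreviate $L^q(I;L^r(\Rm^d))$ to $L^qL^r(I)$. Functions are real-valued; in the complex case one inserts conjugates and real parts in the energy identities.

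\paragraph{The linear equation} Let $I$ be an interval, $t_0\in I$, $f\in\Hc$ and $H\in L^1_{\rm loc}(I;L^2)$. The solution of $\Box z=H$, $z[t_0]=f$ is given by
\begin{equation}\label{duhamel}
 z[t]=\mathbf S(t-t_0)f+\int_{t_0}^t\mathbf S(t-s)(0,H(s))\,ds.
\end{equation}
We use the following standard properties, which hold in both time directions. For (c) see Ginibre-Velo \cite{gv95} or Keel-Tao \cite{kt}.

\begin{proposition}\label{linear}
The solution \eqref{duhamel} has the following properties.
\begin{itemize}
\item[(a)] (Energy) $\frac12\|z[t]\|^2=\frac12\|f\|^2+\int_{t_0}^t\int_{\Rm^d}Hz_t\,dx\,ds$.
\item[(b)] (Finite speed) If $f=0$ for $|x-x_0|<\rho$ and $H=0$ for $|x-x_0|+|t-t_0|<\rho$, $t\in I$, then $z$ and $\nabla_{x,t}z$ vanish on the latter set.
\item[(c)] (Strichartz) If $2<q<\infty$, $2\leq r<\infty$, $\frac1q+\frac dr=\frac{d-2}2$ and $\frac2q+\frac{d-1}r\leq\frac{d-1}2$, then
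\[
 \|z\|_{L^qL^r(I)}\leq C\left(\|f\|+\|H\|_{L^1L^2(I)}\right),\qquad C=C(d,q).
\]
\end{itemize}
\end{proposition}

\paragraph{Exponents} From now on $(d,p)$ is as in Theorem \ref{main}, and
\[
 \sigma=\frac{d+2-(d-2)p}{2},\qquad q=p-\sigma=\frac{d(p-1)}2-1,\qquad r=\frac{2q}{1-\sigma}.
\]
The two bounds on $p$ say exactly that $\sigma>0$ and $q>2$. The next lemma is the interpolation of \cite{shen} in different notation.

\begin{lemma}\label{holder}
We have $\sigma<1$, the pair $(q,r)$ satisfies the conditions of Proposition \ref{linear}(c), and every measurable function $h$ on $\Rm^d\times I$ satisfies
\[
 \big\||h|^p\big\|_{L^1L^2(I)}^{1+\sigma}\leq\left(\int_I\int_{\Rm^d}|h|^{p+1}\,dx\,dt\right)^{\sigma}\|h\|_{L^qL^r(I)}^q.
\]
\end{lemma}
\begin{proof}
The definitions give $d(1-\sigma)=(d-2)q-2>0$. Hence $\sigma<1$, $4<r<\infty$ and $\frac1q+\frac dr=\frac{d-2}2$. Given this equality, the remaining condition reads $q\geq\frac{d+1}{d-1}$, which holds because $q>2$. Since $p(1+\sigma)=(p+1)\sigma+q$ and $\frac{1+\sigma}2=\sigma+\frac qr$, H\"older's inequality in $x$ gives
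\[
 \big\||h(t)|^p\big\|_{L^2}\leq\left(\int_{\Rm^d}|h(t)|^{p+1}dx\right)^{\frac\sigma{1+\sigma}}\left(\|h(t)\|_{L^r}^q\right)^{\frac1{1+\sigma}}.
\]
Integrate in $t$ and apply H\"older's inequality again.
\end{proof}

\paragraph{Solutions} As in \cite{shen}, $u$ is the solution provided by the standard local theory. It is obtained by a contraction in the Strichartz space $L^{p/(1-\sigma)}L^{2p}$, based on the inequality $\||u|^p\|_{L^1L^2(I)}\leq|I|^\sigma\|u\|^p_{L^{p/(1-\sigma)}L^{2p}(I)}$, and it is global by conservation of energy. This is written out, for non-radial data, in \cite[Section 2.3]{shenradial}. All we use is that $u$ solves $\Box u=F$ in the sense of \eqref{duhamel}, with
\begin{equation}\label{local}
 F=-|u|^{p-1}u\in L^1_{\rm loc}([0,+\infty);L^2).
\end{equation}
We fix the representative $u(x,t)=u_0(x)+\int_0^tu_t(x,s)\,ds$, which is locally absolutely continuous in $t$ for almost every $x$. Only times $t\geq0$ are considered.

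\section{Truncation of the Nonlinearity}\label{sec:trunc}
For $a\in\Rm$ let $\chi_a$ be the characteristic function of $\{(x,t):|x|>t+a\}$. Put $P(u)=|u|^{p+1}/(p+1)$, so that $\partial_tP(u)=-Fu_t$.

\begin{lemma}\label{identity}
Let $a\in\Rm$, and let $f\in\Hc$ agree with $(u_0,u_1)$ for $|x|>a$. Then the solution of $\Box v=\chi_aF$, $v[0]=f$ coincides with $u$ for $|x|>t+a$, and for every $t\geq0$
\begin{equation}\label{energy}
 \frac12\|v[t]\|^2+\int_{|x|>a}P\big(u(x,\min\{t,|x|-a\})\big)\,dx=\frac12\|f\|^2+\int_{|x|>a}P(u_0)\,dx.
\end{equation}
\end{lemma}
\begin{proof}
The data and the source of $u-v$ vanish for $|x|>t+a$. So does $u-v$, by Proposition \ref{linear}(b) with $t_0=0$ and $\rho=|x_0|-a$. In particular $\chi_av_t=\chi_au_t$. By \eqref{local}, $Fu_t$ is integrable on $\Rm^d\times[0,t]$. Proposition \ref{linear}(a) and Fubini's theorem therefore give
\[
 \frac12\|v[t]\|^2-\frac12\|f\|^2=\int_0^t\!\int_{\Rm^d}\chi_aFu_t\,dx\,ds=-\int_{|x|>a}\int_0^{\min\{t,|x|-a\}}\partial_sP(u(x,s))\,ds\,dx.
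\]
Evaluating the inner integral yields \eqref{energy}.
\end{proof}

Let $u^a$ denote the solution $v$ with $f=(u_0,u_1)$. For this choice the right side of \eqref{energy} is at most $E$. The first term on the left gives
\begin{equation}\label{bound}
 \|u^a[t]\|\leq\sqrt{2E},\qquad a\in\Rm,\ t\geq0.
\end{equation}
Restricting the second term to $|x|<t+a$ and letting $t\to+\infty$, we get $\int_{|x|>a}P(u(x,|x|-a))\,dx\leq E$. Integration over the cones that make up a shell then gives, for all $a<b$,
\begin{equation}\label{potential}
 \int_0^\infty\!\!\int_{t+a<|x|<t+b}P(u)\,dx\,dt=\int_a^b\!\int_{|x|>c}P(u(x,|x|-c))\,dx\,dc\leq(b-a)E.
\end{equation}

\section{The Nonlinearity in Cone Shells}\label{sec:shell}

\begin{proposition}\label{shell}
For all $a<b$ we have $(\chi_a-\chi_b)F\in L^1L^2([0,+\infty))$.
\end{proposition}
\begin{proof}
Let $C$ be the Strichartz constant of $(q,r)$, and choose $\eta>0$ so that
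\begin{equation}\label{eta}
 \big((p+1)\eta E\big)^\sigma C^q\big(\sqrt{2E}+1\big)^q<1.
\end{equation}
Every shell is a finite union of shells of width at most $\eta$, so we may assume $b-a\leq\eta$. Set $\chi=\chi_a-\chi_b$ and $X(\tau)=\|\chi F\|_{L^1L^2([0,\tau])}$. By \eqref{local}, $X$ is finite and continuous, and $X(0)=0$.

Fix $\tau>0$ and solve backward on $[0,\tau]$ the problem
\[
 \Box z=\chi F,\qquad z[\tau]=u^a[\tau].
\]
The difference $u^a-z$ has zero data at time $\tau$ and source $\chi_bF$. This source vanishes for $|x|<t+b$. By Proposition \ref{linear}(b) with $x_0=0$, $t_0=\tau$ and $\rho=\tau+b$, we have $z=u^a$ for $|x|<t+b$. Also $u^a=u$ for $|x|>t+a$. Thus $\chi u=\chi z$ almost everywhere in $\Rm^d\times[0,\tau]$, and the Strichartz estimate and \eqref{bound} give
\[
 \|\chi u\|_{L^qL^r([0,\tau])}\leq C\big(\sqrt{2E}+X(\tau)\big).
\]
We insert this and \eqref{potential} in Lemma \ref{holder}, with $h=\chi u$, and obtain
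\[
 X(\tau)^{1+\sigma}\leq\big((p+1)\eta E\big)^\sigma C^q\big(\sqrt{2E}+X(\tau)\big)^q.
\]
By \eqref{eta}, $X$ never takes the value $1$. Hence $X(\tau)<1$ for all $\tau$.
\end{proof}

\section{Exterior Scattering}\label{sec:final}
We now prove Theorem \ref{main}. By density, choose pairs $g_n\in C_c^\infty\times C_c^\infty$, supported in $|x|<n$, that converge to $(u_0,u_1)$ in $\Hc$. Let $w_n$ solve
\[
 \Box w_n=\chi_nF,\qquad w_n[0]=(u_0,u_1)-g_n.
\]
Lemma \ref{identity} applies with $a=n$ and shows that
\[
 \eps_n^2:=\sup_{t\geq0}\|w_n[t]\|^2\leq\|(u_0,u_1)-g_n\|^2+2\int_{|x|>n}P(u_0)\,dx\longrightarrow0\qquad(n\to\infty).
\]
The function $v_n=u^{-n}-w_n$ has source $(\chi_{-n}-\chi_n)F$, which lies in $L^1L^2([0,+\infty))$ by Proposition \ref{shell}. By \eqref{duhamel}, $\mathbf S(-t)v_n[t]$ converges in $\Hc$ to some $f_n$ as $t\to+\infty$. Since $u^{-n}=v_n+w_n$, it follows that
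\begin{equation}\label{approx}
 \limsup_{t\to+\infty}\|u^{-n}[t]-\mathbf S(t)f_n\|\leq\eps_n.
\end{equation}
Together with \eqref{bound}, this gives $\|f_n\|\leq\sqrt{2E}+\eps_n$. Thus a subsequence $f_{n_k}$ converges weakly to some $f_\infty\in\Hc$ with $\|f_\infty\|\leq\sqrt{2E}$.

Now fix $R\in\Rm$. For $f\in\Hc$ let $\phi_f$ be the free wave with data $f$, and define
\[
 N_R(f)=\limsup_{t\to+\infty}\big\|\nabla_{x,t}(u-\phi_f)(\cdot,t)\big\|_{L^2(\{|x|>t+R\})}.
\]
If $n\geq-R$, then $u=u^{-n}$ for $|x|>t+R$, so $N_R(f_n)\leq\eps_n$ by \eqref{approx}. By the triangle inequality and the unitarity of $\mathbf S(t)$, the function $N_R$ is convex and $1$-Lipschitz on $\Hc$. Its sublevel sets are closed and convex, hence weakly closed. Therefore
\[
 N_R(f_\infty)\leq\liminf_{k\to\infty}N_R(f_{n_k})=0.
\]
As $f_\infty$ does not depend on $R$, the free wave $u_L=\phi_{f_\infty}$ satisfies the conclusion of Theorem \ref{main}. \qed

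\begin{remark}
The proof also covers the endpoint $p=1+6/d$ when $d=4$ or $5$. There $(q,r)=(2,\frac{2d}{d-3})$ and $0<\sigma<1$. The estimate in Proposition \ref{linear}(c) remains true for this pair \cite{kt}, the local theory is the same, and the strict inequality $q>2$ was needed nowhere else.
\end{remark}

\end{document}
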